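\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\bV}{\overline V}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Global equivariant Kuranishi charts]{Global equivariant Kuranishi charts and their optimal regularity in the gluing parameter}
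\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary symplectic action of a compact Lie group $G$ on a closed manifold, we construct one smooth $G$-equivariant Kuranishi chart which covers the whole moduli space of stable maps. The action need not be Hamiltonian, and the Kuranishi map is smooth.

We also determine the regularity of the chart in the algebraic gluing parameters $t$. All its data are $C^\infty$ functions of $t$, $t\log|t|$ and the remaining coordinates. This is optimal: the coefficient of the first logarithmic term is the Nijenhuis tensor evaluated on the two branches of the node.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper a compact Lie group $G$ acts by symplectomorphisms on a symplectic manifold $(X,\omega)$, and $J$ is a $G$-invariant almost complex structure tamed by $\omega$. We write $\M=\M_{g,\ell}((X,J);\alpha)$ for the moduli space of stable maps of genus $g$, with $\ell$ marked points, in the class $\alpha$. In this introduction $X$ is closed.

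Fukaya \cite[Theorem 1.1]{Fu} proved that each $G$-orbit in $\M$ has a neighborhood described by a smooth $G$-equivariant Kuranishi chart. Later Abouzaid--McLean--Smith \cite{AMS1,AMS2} and Hirschi--Swaminathan \cite{HS} found a single chart which covers $\M$. Hirschi \cite{Hi} made it equivariant for Hamiltonian actions of connected groups. (See also \cite{Ya}.) These global charts are at first topological. Smoothing theory gives them a smooth structure after stabilization, but the Kuranishi map is then only known to be continuous.

Our first result is global and smooth at the same time, and has no hypothesis on the action.

\begin{thm}\label{thm11}
There exists $(U,E,s,\psi)$ with the following properties.
\begin{enumerate}
\item $U$ is a smooth effective orbifold with a smooth $G$-action.
\item $E\to U$ is a smooth $G$-equivariant vector bundle, and $s$ is a smooth equivariant section.
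\item $\psi$ is an equivariant homeomorphism from $s^{-1}(0)$ onto the whole of $\M$.
\item The evaluation map extends to a smooth equivariant submersion $U\to X^\ell$.
\end{enumerate}
\end{thm}

The space $U$ consists of solutions of a perturbed Cauchy--Riemann equation. See Theorem \ref{main} for the precise statement, which also allows noncompact $X$.

Near a node the source curves have the equation $zw=t$. Smooth Kuranishi charts are usually built with a coordinate which tends to $0$ much more slowly than $t$, by means of exponential decay estimates \cite{FOOO,HWZ,LS}. (See \cite{Pa2} for a related program based on log smooth manifolds.) In the introduction of \cite{FOOO}, Fukaya--Oh--Ohta--Ono predict that smoothness in $t$ itself fails when $J$ is not integrable. Our second result says exactly what happens.

\begin{thm}\label{thm12}
The orbifold $U$ has local coordinates $(v,t_1,\dots,t_m)$, where the $t_i$ are the algebraic gluing parameters, with the following properties.
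\begin{enumerate}
\item The coordinate changes, the $G$-action, the Kuranishi map and the evaluation maps are $C^\infty$ functions of $v$, $t_i$ and $t_i\log|t_i|$.
\item If $J$ is integrable, the variables $t_i\log|t_i|$ can be omitted.
\item If the Nijenhuis tensor does not vanish on the two branches at the $i$-th node, the glued maps are not Lipschitz in $t_i$, whatever coordinates $v$ are used.
\end{enumerate}
\end{thm}

When the condition in (3) holds at all the nodes, the functions in (1) are precisely the smooth functions of the source curve, of the Kuranishi map and of finitely many values of the map. So the class of functions in (1) cannot be made smaller. See Theorem \ref{sharp}.

We now explain the two main difficulties. The first is topological. The known global charts embed the source curves in a projective space by a positive line bundle. For a non-Hamiltonian action there may be no invariant choice of such a bundle. For example, let an elliptic curve act on itself. The stabilizer of the identity map acts on the source by all translations, and these preserve no line bundle of positive degree. We use instead an equivariant vector bundle near $\M$ on whose fibers the automorphism groups act faithfully. Starting from a bundle which sees only a part of the curve, we construct it by successive elementary modifications along the nodal divisors, in decreasing order of the area of the rational tail cut off by the node.

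The second difficulty is analytic. On the neck $zw=t$ the nonlinear terms of the equation are in resonance with its linear part, and this produces powers of $\log|t|$. We find a class of monomials in which the equation can be solved to all orders, and in which each logarithm is accompanied by a factor $t$ or $\bar t$. We can then treat $t$ and $t\log|t|$ as independent variables, and gluing becomes the ordinary implicit function theorem.

\begin{rem}
Several ideas come from earlier work. The use of an ambient space of maps, with slices given by integrals and a global obstruction bundle, goes back to Siebert \cite{Sie}. Approximation by finite dimensional representations is used in \cite{AMS2}. For trivial $G$, the existence of a faithful continuous bundle follows from a theorem of Pardon \cite{Pa1}. Gluing by matching boundary values is the method of Robbin--Ruan--Salamon \cite{RRS} for integrable $J$. The uniform right inverse on the neck is that of Sikorav \cite{Sik}. The profile in Lemma \ref{profile} is essentially that of \cite{HWZ}. The expansion on the neck is an analogue of the Dulac series of a resonant saddle.
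\end{rem}

Section \ref{sec2} introduces the space of maps, and Section \ref{sec3} constructs the faithful bundle. The main theorems are stated in Section \ref{sec4}. Section \ref{sec5} constructs the chart, using a theorem on a single neck which is proved in Section \ref{sec6}. Section \ref{sec7} proves optimality. We do not treat bordered curves.

\section{Families of nodal curves and the space of maps}\label{sec2}

From now on $X$ need not be closed, and $K\subset\M$ is a fixed compact $G$-invariant subset.

\subsection{Families of nodal curves: Review}

A \emph{curve} is a compact connected nodal curve of genus $g$ with $\ell$ distinct smooth marked points. It need not be stable. A \emph{family} is a proper flat holomorphic family $\CC\to B$ of curves $\Sigma_b$ over a complex manifold, which is versal at every point. A morphism of families is a cartesian square. We use the following standard facts. (See \cite[Chapters X, XI]{ACG} and \cite[Section 3]{Fu}.)

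\begin{enumerate}
\item[(F1)] If additional points $p_1,\dots,p_k$ make $\Sigma$ stable, the Kuranishi family of $(\Sigma,\vec p\,)$ gives a family containing $\Sigma$.
\item[(F2)] Near a node $\nu$ of a fiber, a family has the form $\{(z,w,b)\mid zw=t_\nu(b)\}$. The \emph{gluing parameters} $t_\nu$ are part of a coordinate system on $B$. Each is unique up to a nowhere zero holomorphic factor.
\item[(F3)] The isomorphisms from fibers of $\CC'$ to fibers of $\CC$, with the topology of uniform convergence, form a complex manifold $\Isom(\CC',\CC)$. It submerses to both bases, and so is itself the base of a family. In the situation of (F1), the preimages of the added points are coordinates on $\Isom(\Sigma,\CC)$ near the identity.
\end{enumerate}

An \emph{object} is a pair $(\Sigma,u)$ of a curve and a continuous map $u:\Sigma\to X$. Let $\Map(\CC)$ be the space of pairs $(b,u)$ with $u:\Sigma_b\to X$ continuous, topologized by the Hausdorff distance of graphs. Let $\mathcal X$ be the set of isomorphism classes of objects, with the finest topology for which all the maps $\Map(\CC)\to\mathcal X$ are continuous. These maps are open by (F3). The topology induced on $\M$ is the usual one. The group $G$ acts by composition. For $\p\in\M$ we denote its finite automorphism group by $\Gamma_\p$.

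\begin{lem}\label{proper}
Let $\q_i\to\p$ in $\Map(\CC)$ and $\q_i'\to\p'$ in $\Map(\CC')$, where $\p,\p'\in\M$. Any sequence of isomorphisms $\q_i\to\q_i'$ has a subsequence converging to an isomorphism $\p\to\p'$. In particular, distinct points of $\M$ have disjoint neighborhoods in $\mathcal X$.
\end{lem}

\begin{proof}
Write $\p=(\Sigma,u)$ and $\p'=(\Sigma',u')$. The graphs of the isomorphisms have bounded area in $\CC\times\CC'$. By Gromov compactness a subsequence converges to a stable map $(\pi,\pi'):\widehat\Sigma\to\Sigma\times\Sigma'$, and $u\pi=u'\pi'$. The preimage under $\pi$ of a small neighborhood of a point is a degeneration of a disc or of an annulus. So $\pi$ only contracts trees of spheres, and each tree has at most two attaching or marked points. The same holds for $\pi'$.

Such a tree has a component with at most two special points. By stability $\pi'$ does not contract this component. Its image is then an unstable component of $\Sigma'$ on which $u'$ is constant, which is impossible. Hence $\pi$ is an isomorphism, and by symmetry so is $\pi'$.
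\end{proof}

\subsection{Smooth functions and slices}

A \emph{trivialization} at $b_0$ consists of a compact subsurface $S\subset\Sigma_{b_0}$ which misses the nodes and contains the marked points in its interior, and a smooth family of embeddings $\iota_b:S\to\Sigma_b$ preserving the marked points, with $\iota_{b_0}$ the inclusion.

\begin{defn}\label{smooth}
A function $f$ on an open subset of $\Map(\CC)$ is \emph{smooth} if the following holds for $f$ and for all its pullbacks by morphisms of families. Near each point, for every trivialization with $S$ sufficiently large, $f(b,u)$ is a $C^\infty$ function of
$(b,u\circ\iota_b)\in B\times C^0(S,X)$.
\end{defn}

Examples are smooth functions of $b$, evaluations at the marked points, and integrals $\int_{\Sigma_b}f(q,u(q))\,\vartheta$, where $f$ is smooth on $\CC\times X$ and $\vartheta$ is a smooth two-form on $\CC$ supported away from the nodes. We also allow finite dimensional parameters, such as $h\in G$. Smoothness is preserved by composition with $C^\infty$ functions, by the implicit function theorem, and by integration over $G$.

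Let $\cO$ be the sheaf of complex valued smooth functions. A \emph{sheaf} on an open subset of $\mathcal X$ is a sheaf of $\cO$-modules on its preimage in every $\Map(\CC)$, with functorial identifications under pullback. Functions and homomorphisms on $\mathcal X$ are understood in the same way. A \emph{vector bundle} is a locally free sheaf of finite rank. By (F3), isomorphisms of objects act on its fibers. For an equivariant bundle we require the action to be smooth in $(h,b,u)$.

\begin{lem}\label{slice}
Let $\p=(\Sigma,u)\in\M$. There are a family $\CC$ containing $\Sigma$, a smooth $\C^k$-valued function $\lambda$ near $\p\in\Map(\CC)$, and a neighborhood $Y$ of $\p$ in $\lambda^{-1}(0)$ such that:
\begin{enumerate}
\item $\Gamma_\p$ acts on $Y$, this action accounts for all isomorphisms between objects of $Y$, and $Y/\Gamma_\p\to\mathcal X$ is an open embedding.
\item On the preimage of $Y/\Gamma_\p$ in any $\Map(\CC')$, the $|\Gamma_\p|$ isomorphisms to objects of $Y$ are locally smooth maps to $\Isom(\CC',\CC)$.
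\item The map $\phi\mapsto\lambda(\phi_*\p)$ on $\Isom(\Sigma,\CC)$ is a local diffeomorphism at the identity.
\end{enumerate}
\end{lem}

\begin{proof}
Since $u$ is nonconstant on the unstable components, we can apply (F1) with points $p_j$ at which $u$ is an immersion. Choose $f_j:X\to\C$ such that $f_j\circ u$ is a local diffeomorphism at $p_j$. Let $\vartheta_j$ be a standard bump form of mass one and radius $\epsilon$, in a fiber coordinate centered at $p_j(b)$. Put
$$
\lambda_j(b,u')=\int_{\Sigma_b}f_j(u')\vartheta_j-\int_\Sigma f_j(u)\vartheta_j .
$$
As $\epsilon\to0$, the function $\phi\mapsto\int_\Sigma f_j(u)\phi^*\vartheta_j$ converges in $C^1$ to $\phi\mapsto f_j(u(\phi^{-1}p_j))$. So (3) holds for small $\epsilon$, by (F3).

For any object $\q=(\Sigma',u')$, the number $\lambda_j(\phi_*\q)$ equals $\int_{\Sigma'}f_j(u')\phi^*\vartheta_j$ up to a constant. This is smooth in $(\phi,u')$. By (3) and the implicit function theorem, for $\q$ near $\p$ and $\gamma\in\Gamma_\p$ there is a unique $\phi$ near $\gamma$ with $\lambda(\phi_*\q)=0$. By uniqueness, $\q\mapsto\phi_*\q$ defines an action of $\Gamma_\p$ on a small neighborhood $Y$ of $\p$ in $\lambda^{-1}(0)$. By Lemma \ref{proper}, every isomorphism between objects sufficiently near $\p$ is near an element of $\Gamma_\p$. This proves (1). The implicit function theorem at the other points of $Y$ gives (2).
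\end{proof}

\begin{lem}\label{cutoff}
Let $\p\in K$ and let $O$ be a neighborhood of $\p$ in $\mathcal X$. On some neighborhood of $K$ there is a smooth function $\chi\ge0$ with $\chi(\p)=1$ and with support in $O$.
\end{lem}

\begin{proof}
We may assume $O=Y/\Gamma_\p$. Embed $X$ in a Euclidean space. Take $\vartheta$ supported away from the nodes, nonnegative on the fibers, and nonzero on each component of $\Sigma$. Extend $u$ to a smooth map $\tilde u$ near its support. With coordinates on $B$ centered at $\Sigma$, sum the function $|b|^2+\int|u'-\tilde u|^2\vartheta$ over the isomorphisms of Lemma \ref{slice} (2). We get a smooth function $f\ge0$ on $O$. By unique continuation its only zero on $K\cap O$ is $\p$.

Take a compact neighborhood $K_1$ of $\p$ in $K\cap O$, and $\delta>0$ with $f>\delta$ on the boundary of $K_1$ in $K$. By Lemma \ref{proper} the disjoint compact sets $K_1\cap\{f\le\delta\}$ and $K\setminus\operatorname{Int}K_1$ have disjoint neighborhoods $O_1\subset O$ and $O_2$. On $O_1$ let $\chi$ be a cutoff function of $f$ which vanishes for $f\ge\delta$. On $O_2\cup\{f>\delta\}$ put $\chi=0$.
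\end{proof}

All sheaves below are defined on a neighborhood of $K$, which we shrink finitely many times. We take it $G$-invariant, as we may since $G$ is compact.

\section{Equivariant vector bundles}\label{sec3}

For a vector bundle $F$ let $\Gamma_\p(F)$ be the kernel of the action of $\Gamma_\p$ on $F_\p$. In this section we prove:

\begin{thm}\label{faithful}
There is an equivariant vector bundle $F$ near $K$ such that $\Gamma_\p(F)$ is trivial for all $\p\in K$.
\end{thm}

\subsection{Averaging and elementary modification}

We use two kinds of equivariant sheaves. The first is the sheaf $\Omega$ of $(0,1)$-forms. A section assigns to $(b,u)$ a continuous $u^*TX$-valued $(0,1)$-form, which is supported in $\iota_b(S)$ and whose pullback to $S$ is smooth in the sense of Definition \ref{smooth}. At $\p\in K$, every smooth $(0,1)$-form supported away from the nodes is the value of a local section. Indeed, extend it from the graph of $u$ to a section of $T^*\CC\otimes TX$ over $\CC\times X$, restrict to nearby graphs, and take the $(0,1)$-part.

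For the second kind assume $g\ge1$. A \emph{tail} is a connected subcurve of genus $0$, without marked points, which meets the rest of the curve in one node. The \emph{weight} of this node is the $\omega$-area of the tail. All other nodes have weight $\infty$. The \emph{core} $\Sigma^c$ is what remains after all tails are removed. The weight of a node does not change under small deformations in which the node persists. So only finitely many weights occur near $K$. For each weight $\beta$, (F2) gives a sheaf
$$
\mathcal Q_\beta=\bigoplus_{\nu\in I}\cO/(t_\nu),
$$
where locally $I$ is the set of nodes of weight $\beta$ of the central fiber. Its fiber there is the permutation representation $\C^I$.

\begin{lem}\label{average}
Let $\mathcal S$ be $\Omega$ or $\mathcal Q_\beta$, let $F$ be an equivariant bundle, and let $\p\in K$. Let $Q$ be a finite dimensional $\Gamma_\p$-invariant space of values at $\p$ of local sections of $\mathcal S$, on which $\Gamma_\p(F)$ acts trivially. Then there are an equivariant bundle $E$ and an equivariant homomorphism $\Phi:E\to\mathcal S$ near $K$ such that $\Phi(E_\p)$ contains a subspace as close to $Q$ as we wish.
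\end{lem}

\begin{proof}
Every irreducible representation of a finite group occurs in a tensor power of a faithful one. So there are a sum $F'$ of tensor powers of $F$ and a $\Gamma_\p$-equivariant surjection $F'_\p\to Q$. Extend it to a homomorphism near $\p$ in $\Map(\CC)$, average over the isomorphisms of Lemma \ref{slice} (2), and multiply by a function from Lemma \ref{cutoff}. We obtain a homomorphism $\varphi:F'\to\mathcal S$ near $K$ with the same value at $\p$.

Let $R\subset C^\infty(G)$ be finite dimensional and invariant under right translation. On $E=R\otimes F'$ put
$$
\Phi_\q(f\otimes e)=\int_G f(h)\,h^{-1}\varphi_{h\q}(he)\,dh .
$$
(For $\mathcal Q_\beta$ we integrate local representatives with a partition of unity on $G$. The result is well defined modulo $t_\nu$, since $t_\nu$ is independent of $h$.) Invariance of the Haar measure shows that $\Phi$ is equivariant, with the group element as a smooth parameter. By the Peter--Weyl theorem $R$ can be chosen to contain an arbitrarily good approximation of the delta function at $1$.
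\end{proof}

\begin{lem}\label{modify}
Suppose that for all $\p\in K$ the group $\Gamma_\p(F)$ fixes each node of weight $\beta$ and its two branches. Then there is an equivariant bundle $F'$ such that $\Gamma_\p(F\oplus F')$ acts trivially on the tensor product of the two tangent lines at each such node.
\end{lem}

\begin{proof}
Lemma \ref{average} gives, for each $\p$, an equivariant homomorphism to $\mathcal Q_\beta$ which is onto the fiber at $\p$. It is then surjective near $\p$. A finite sum of these is a surjection $\Phi:E\to\mathcal Q_\beta$ near $K$. Let $F'$ be its kernel.

Near any point, lift $\Phi$ to a surjection onto $\cO^I$. Choose a frame $e_\nu,e'_j$ of $E$ such that the $e_\nu$ map to the standard basis and the $e'_j$ map to $0$. Since $t_\nu$ is not a zero divisor, $F'$ is free on $t_\nu e_\nu$ and $e'_j$. This description is preserved by pullback. So $F'$ is an equivariant vector bundle.

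If $\gamma\in\Gamma_\p(F)$, then $\gamma e_\nu-e_\nu$ is a section of $F'$. Hence $\gamma$ multiplies the class of $t_\nu e_\nu$ in $F'_\p$ by the same number as it multiplies $dt_\nu$. Since $t_\nu=zw$, this is the action on the dual of the tensor product of the tangent lines.
\end{proof}

\subsection{Proof of Theorem \ref{faithful}}

We may replace $X$ by a compact invariant submanifold with boundary whose interior contains the images of all elements of $K$. Approximating $\omega$ among closed invariant forms and rescaling, we get an invariant integral closed form $\omega'$ which tames $J$.

\medskip\noindent(Case 1) $g=0$.
On each curve take the line bundle whose degree on a component is $3(\omega'\text{-area})-2+\#(\text{special points})$. These degrees are positive near $K$, and they add when a node is smoothed. In genus zero the bundle is very ample, has no $H^1$, and is locally unique in families up to pullback from the base. So the endomorphisms of its space of sections form an equivariant bundle $F$. The group $\Gamma_\p$ acts faithfully on it, since it acts faithfully on the projective space in which $\Sigma$ is embedded.

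\medskip\noindent(Case 2) $g\ge1$ and $(g,\ell)\ne(1,0)$.
Start with the bundle $F$ of sections of the cube of the log canonical bundle of the stabilization of $\Sigma$. Then $\Gamma_\p(F)$ acts trivially on the stabilization. The core is obtained from the stabilization by inserting chains of spheres at nodes and marked points. So $\Gamma_\p(F)$ fixes all nodes of weight $\infty$ and their branches. Enlarge $F$ by Lemma \ref{modify} with $\beta=\infty$.

An automorphism of finite order of a connected Riemann surface is trivial if it has a fixed point with derivative $1$. So if an element of the new group $\Gamma_\p(F)$ is trivial on one side of a node of the core, it is trivial on the other side. Moving along the chains, we see that $\Gamma_\p(F)$ acts trivially on the core.

Let $\beta_1>\dots>\beta_r$ be the finite weights. Let $\Sigma_i$ be obtained by removing all tails of area at most $\beta_i$. Thus $\Sigma_1=\Sigma^c$, and we put $\Sigma_{r+1}=\Sigma$. By stability, a tail properly contained in another has strictly smaller area. So each node of weight $\beta_i$ is attached to $\Sigma_i$, and $\Sigma_{i+1}$ is obtained by adding one sphere at each of these nodes. If $\Gamma_\p(F)$ acts trivially on $\Sigma_i$ for all $\p$, Lemma \ref{modify} applies with $\beta=\beta_i$. The kernel for the enlarged bundle acts trivially on $\Sigma_{i+1}$. Induction on $i$ finishes this case.

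\medskip\noindent(Case 3) $(g,\ell)=(1,0)$.
By the last paragraph it suffices to find $F$ such that $\Gamma_\p(F)$ acts trivially on the core. The idea is to compensate the flux of the action by translations of the core.

Let $\cL\to X$ be a Hermitian line bundle with curvature $-2\pi i\omega'$. Let $\T=H^1(X;\R)/H^1(X;\Z)$ be the group of topologically trivial flat unitary line bundles. After replacing $\cL$ and $\omega'$ by multiples, we may assume that $c_1(\cL)$ is divisible by $3$ and that
$$
c(h)=h^*\cL\otimes\cL^{-1}\in\T\qquad(h\in G).
$$
Put $d=\omega'(\alpha)>0$.

The core is a smooth curve of genus one or a cycle of rational curves. The cores form a holomorphic family: locally, add one point on each component of the core and stabilize. Let $\Pic^0(\Sigma)=\Pic^0(\Sigma^c)$ be the group of line bundles of degree zero on every component. It acts on $\Sigma^c$ by translations, characterized at smooth points by $\cO(\theta\cdot q)=\cO(q)\otimes\theta$. This action is holomorphic in families. (See \cite[Chapter II]{DR}. Near a cycle it is the action of $\C^*$ on the Tate uniformization.) Translation by $\theta$ carries a bundle of degree $d$ to its tensor product with $\theta^d$.

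For $\p=(\Sigma,u)\in K$ let $\mathfrak n(\p)$ be the holomorphic line bundle $u^*\cL|_{\Sigma^c}$, twisted at the attaching point of each maximal tail by the $\omega'$-area of that tail. It has degree $d$. By stability it has degree at least $3$ on every component, so it is very ample and has no $H^1$. It satisfies
\begin{equation}\label{cocycle}
\mathfrak n(h\p)=\mathfrak n(\p)\otimes u^*c(h).
\end{equation}

We claim that the isomorphism class $\mathfrak n$ is continuous on $K$. Near $\p$ choose a sum $\Delta$ of sections of $\CC$ with the same degrees as $u^*\cL$ on the components of $\Sigma$. The bundle $\cO(-\Delta)\boxtimes\cL$ is smoothly trivial near the graph of $u$. Let $a$ be its connection form, for a Chern connection on the first factor. For $(b,u')\in K$ near $\p$, the class of $u'^*\cL(-\Delta)$ is the exponential of an element of $H^1(\Sigma_b,\cO_{\Sigma_b})$. Up to a constant, Serre duality identifies this element with the functional
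$$
\varpi\mapsto\int_{\Sigma_b}(\mathrm{id},u')^*a\wedge\varpi
$$
on sections of the dualizing sheaf. The integrand varies continuously away from the nodes. On a neck, with the metric induced from $\C^2$, $du'$ is uniformly bounded in $L^4$ by Theorem \ref{neck} (1) below. The $L^{4/3}$ norm of $\varpi$ on $\{|z|,|w|\le r\}$ is $O(r^{1/2})$. So the integral is continuous. Pushing $\Delta$ to the core proves the claim.

We next make $\mathfrak n$ smooth. Weighted means of line bundles which are close to each other are defined by the exponential map of $\Pic^0$. Near each $\p$ in $\Map(\CC)$, extend $\mathfrak n(\p)$ holomorphically in $b$. Take the mean over the isomorphisms of Lemma \ref{slice} (2), and then the mean for a partition of unity made from Lemma \ref{cutoff}. We get a smooth choice $\mathfrak n_1$ near $K$, as close to $\mathfrak n$ on $K$ as we wish. Let $\mathfrak n_2(\q)$ be the mean of $\mathfrak n_1(h\q)\otimes u^*c(h)^{-1}$ over $h\in G$. Then $\mathfrak n_2$ is smooth and satisfies (\ref{cocycle}) near $K$.

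Put $\widetilde F_\q=\End H^0(\Sigma^c,\mathfrak n_2(\q))$. By very ampleness $\Gamma_\p(\widetilde F)$ acts trivially on the core. Consider the compact group
$$
\widetilde G=\{(h,\theta)\in G\times\T\mid\theta^d=c(h)\},\qquad
(h,\theta)(h',\theta')=(hh',h'^*\theta\otimes\theta').
$$
It is an extension of $G$ by the finite group $\T[d]$. Translation by $u^*\theta$ carries $\mathfrak n_2(\q)$ to $\mathfrak n_2(h\q)$. So $\widetilde F$ is $\widetilde G$-equivariant, and this action commutes with isomorphisms of objects. Let $R$ be a finite dimensional representation of $\widetilde G$ which contains every character of $\T[d]$. Then $F=(\widetilde F\otimes R)^{\T[d]}$ is $G$-equivariant, and $F_\p$ contains $\widetilde F_\p$ as a representation of $\Gamma_\p$. The proof of Theorem \ref{faithful} is complete. \qed

\section{$\Lambda$-smooth charts and the statement of the main theorems}\label{sec4}

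For $t\in\C$ put $\tau(t)=t\log|t|^2$, with $\tau(0)=0$. We apply $\tau$ componentwise on $\C^m$.

\begin{defn}
A map from an open subset of $\R^r\times\C^m$ to a manifold or a Banach space is \emph{$\Lambda$-smooth} if it is locally of the form $(v,t)\mapsto H(v,t,\tau(t))$, with $H$ of class $C^\infty$.

A homeomorphism $(v,t)\mapsto(v',t')$ is a \emph{$\Lambda$-diffeomorphism} if it and its inverse are $\Lambda$-smooth and the following holds near each point. The coordinates $t'_i$ and $t_i$ which vanish at the point can be matched so that $t'_i=a_it_i$, with $a_i$ $\Lambda$-smooth and nowhere zero.
\end{defn}

Since $\tau(at)=a\tau(t)+at\log|a|^2$, composition with a $\Lambda$-diffeomorphism preserves $\Lambda$-smoothness. So we can define $\Lambda$-orbifolds, and $\Lambda$-smooth bundles and sections on them. An action of $G$ is $\Lambda$-smooth if $(h,x)\mapsto(h,hx)$ is a $\Lambda$-diffeomorphism in charts, where $h$ is counted among the variables $v$.

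\begin{lem}\label{profile}
The substitution $t_i=\exp(-e^{1/|\sigma_i|})\,\sigma_i/|\sigma_i|$ makes a $\Lambda$-orbifold into a $C^\infty$ orbifold. All $\Lambda$-smooth maps, bundles, sections and actions become $C^\infty$.
\end{lem}

\begin{proof}
Both $t$ and $\tau(t)$ are smooth in $\sigma$ and flat at $0$. If $t'=at$, then
$$
\sigma'=\frac{a}{|a|}\,\frac{\sigma}{1+|\sigma|\log\bigl(1-e^{-1/|\sigma|}\log|a|\bigr)},
$$
and this is smooth near $\sigma=0$.
\end{proof}

\begin{defn}
\emph{Obstruction data} consist of an equivariant bundle $E$ and an equivariant homomorphism $\Phi:E\to\Omega$ near $K$. They are \emph{regular} at $\p=(\Sigma,u)\in K$ if the map
$$
(\zeta,e)\mapsto\bigl(D_u\zeta-\Phi(e),\ \zeta(z_1),\dots,\zeta(z_\ell)\bigr)
$$
from $W^{1,4}(\Sigma;u^*TX)\oplus E_\p$ to $L^4(\Sigma;u^*TX\otimes\Lambda^{01})\oplus\bigoplus_iT_{u(z_i)}X$ is surjective. Here $D_u$ is the linearization of $\overline\partial$ and the $z_i$ are the marked points.

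Let $U(E,\Phi)$ be the subspace of the total space of $E$ consisting of the classes of $(\Sigma,u,e)$, with $u$ of class $W^{1,4}$, such that
\begin{equation}\label{thick}
\overline\partial u=\Phi(e).
\end{equation}
Put $s(\Sigma,u,e)=e$ and $\psi(\Sigma,u,0)=(\Sigma,u)$.
\end{defn}

\begin{thm}\label{main}
There are obstruction data, regular on $K$, and an invariant neighborhood $U$ of $K$ in $U(E,\Phi)$ such that:
\begin{enumerate}
\item $U$ is an effective $\Lambda$-orbifold whose coordinates $t$ are the gluing parameters of the source curve. The number $\dim U-\operatorname{rank}_\R E$ is the virtual dimension of $\M$.
\item The bundle $E$, the actions of $G$ on $U$ and $E$, and the equivariant section $s$ are $\Lambda$-smooth.
\item $\psi$ is an equivariant homeomorphism from $s^{-1}(0)$ onto an open neighborhood of $K$ in $\M$.
\item The evaluation map is $\Lambda$-smooth, and is a submersion for the $C^\infty$ structure. If $2g-2+\ell>0$, the map to the Deligne--Mumford space, with its usual smooth structure, is $\Lambda$-smooth.
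\end{enumerate}
Near $K$, any two charts so constructed are cut out transversally from a third one by components of its Kuranishi map.
\end{thm}

Theorem \ref{thm11} follows by taking $K=\M$ and applying Lemma \ref{profile}.

To state optimality, we write the Nijenhuis tensor as
$$
N_J(a,b)=[Ja,Jb]-J[Ja,b]-J[a,Jb]-[a,b].
$$
At a node $\nu$ of $\p=(\Sigma,u)$ put $N_\nu=N_J(a,b)$, where $a$ and $b$ are the derivatives of $u$ in $\operatorname{Re}z$ and $\operatorname{Re}w$ at $\nu$. Its vanishing is independent of the coordinates.

\begin{thm}\label{sharp}
Let $(E,\Phi)$ be regular at $\p$, and consider the local chart of $U(E,\Phi)$ at $\p$.
\begin{enumerate}
\item If $J$ is integrable, all the maps in Theorem \ref{main} and the coordinate changes are $C^\infty$ in $(v,t)$.
\item Suppose $N_\nu\ne0$. There are $c>0$ and a union $S_0$ of two annuli around $\nu$, one in $z$ and one in $w$, with the following property. If $(b,u,e)$ and $(b',u',e')$ are points of the chart near $\p$ and $t_\nu(b')=0$, then
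$$
\sup_{S_0}d_X(u,u')\ge c\,|t_\nu(b)|\log\frac1{|t_\nu(b)|}.
$$
Hence the chart has no $C^1$ structure for which $t_\nu$ is a submersion and the universal map is $C^1$ on $S_0$.
\item Suppose $N_\nu\ne0$ at every node. Then there are points $q_1,\dots,q_l$ such that the $\Lambda$-smooth functions near $\p$ are exactly the $C^\infty$ functions of $b$, $e$ and the values $u(\iota_b(q_j))$.
\end{enumerate}
\end{thm}

\begin{exm}
Let $J$ be any tame non-integrable structure on $\C P^2$. Take a point where $N_J\ne0$. By Gromov's theorem there are two distinct $J$-holomorphic lines through it, and they are transversal. Since $N_J$ is skew and complex antilinear in each variable, it is nonzero on every complex basis of that tangent space. So (2) applies to this nodal conic.
\end{exm}

\section{Proof of the main theorem}\label{sec5}

In this section we prove Theorem \ref{main}, assuming a result on one neck.

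\subsection{The equation on a neck}

Let $D$ be the closed unit disc. We give $Z_t=\{(z,w)\in D^2\mid zw=t\}$ the metric induced from $\C^2$. The vector field $V=z\partial_z-w\partial_w$ is tangent to $Z_t$. Let $W_t$ be the space of $W^{1,4}$ maps $Z_t\to\C^n$, continuous at the node if $t=0$, with the norm $\sup|u|+\|du\|_{L^4}$. Let $L_t$ be the space of $\C^n$-valued functions $f$ for which $f\,d\bar z/\bar z=-f\,d\bar w/\bar w$ is an $L^4$ form, with the norm of this form.

Take coordinates on $X$ in which $J$ is standard at $0$. Near $0$ the Cauchy--Riemann equation is $u_{\bar z}+A(u)\overline{u_z}=0$, where $A$ is a smooth complex matrix function with $A(0)=0$. We extend $A$ to $\C^n$ with compact support. On $Z_t$ the equation becomes
$$
\cF(u):=\bV u+A(u)\bV\bar u=0 .
$$

Let $\Xi$ be the Banach space of pairs $(\xi_+,\xi_-)$ of holomorphic maps in $W^{1,4}(D;\C^n)$ with $\xi_-(0)=0$. Define $\Pi:W_t\to\Xi$ by taking the Fourier modes $z^j$, $j\ge0$, on $|z|=1$, and the modes $w^j$, $j>0$, on $|w|=1$.

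\begin{thm}\label{neck}
There are $\delta,\delta_0,C>0$ such that for $\|\xi\|<\delta$ and $|t|<\delta$ the following holds.
\begin{enumerate}
\item There is a unique $u=u(\xi,t)\in W_t$ with $\cF(u)=0$, $\Pi u=\xi$ and $\sup|u|<\delta_0$. It satisfies $\|u\|\le C\|\xi\|$, and $(d_u\cF,\Pi):W_t\to L_t\oplus\Xi$ is invertible.
\item $u(\xi,zw)(z,w)$ is continuous in $(\xi,z,w)$.
\item Near any $t\ne0$, $u(\xi,t)$ is smooth in $(\xi,t)$ with values in $W^{1,4}$, for a smooth trivialization of the necks which preserves $z$ near $|z|=1$ and $w$ near $|w|=1$.
\item Let $0<r<1$. For small $t$ the restriction of $u(\xi,t)$ to the annuli $|z|\ge r$ and $|w|\ge r$ equals $H_r(\xi,t,\tau(t))$, where $H_r$ is a $C^\infty$ map with values in $W^{1,4}$.
\end{enumerate}
\end{thm}

The proof, which is independent of the other sections, is in Section \ref{sec6}. We write $H(\xi,t,\tau)$ for the boundary values of $H_{1/2}$ on $|z|=1$ and $|w|=1$, taken in the trace space of $W^{1,4}$.

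\subsection{Construction of the local chart}

Let $(E,\Phi)$ be regular at $\p=(\Sigma,u)\in K$. Take $\CC\to B$, $\lambda$ and $Y$ as in Lemma \ref{slice}, and a frame of $E$ near $\p$. Write $b=(b',t)$, where $t=(t_\nu)\in\C^m$.

At each node take coordinates on $X$ centered at $u(\nu)$ as above. We rescale $z$, $w$ and $t_\nu$ so that Theorem \ref{neck} applies to $u|_{Z_0}$. We also arrange that the region $|z|,|w|\le2$ misses the subsurface on which $\lambda$ and $\Phi$ depend and on which the forms are supported. Let $S$ be the closure of the complement of the necks. Choose a trivialization $\iota_b$ of $S$ which preserves $z$ and $w$ near $\partial S$.

Now regard $\tau\in\C^m$ as an \emph{independent} variable. For $u_S\in W^{1,4}(S,X)$ and $\xi=(\xi_\nu)\in\Xi^m$, consider the system
\begin{equation}\label{system}
\overline\partial_bu_S=\Phi(b,u_S)e,\qquad
u_S|_{\partial Z_{t_\nu}}=H_\nu(\xi_\nu,t_\nu,\tau_\nu),\qquad
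\lambda(b,u_S)=0 .
\end{equation}
Here $H_\nu$ is the map $H$ at the node $\nu$. This is a $C^\infty$ equation on a fixed Banach manifold.

\begin{lem}\label{local}
Near $\p$ the solutions of (\ref{system}) form a finite dimensional manifold with coordinates $(v,t,\tau)$, where $v$ is a smooth function of $(b,u,e)$ in the sense of Definition \ref{smooth}. The subset $\tau=\tau(t)$ is homeomorphic to a neighborhood of $\p$ in the space of solutions of (\ref{thick}) over $Y$. Moreover $(E,\Phi)$ is regular at all points of $K$ near $\p$.
\end{lem}

\begin{proof}
A solution with $\tau=\tau(t)$ extends over the necks by the maps $u(\xi_\nu,t_\nu)$. The boundary values agree, so the result is a $W^{1,4}$ solution of (\ref{thick}). It depends continuously on the data by Theorem \ref{neck} (2).

Conversely, let $(b,u',e)$ be a solution of (\ref{thick}) near $\p$. In suitable local coordinates away from the nodes, $\zeta=u'-u$ satisfies
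\begin{equation}\label{difference}
\zeta_{\bar z}+A(u')\overline{\zeta_z}=(A(u)-A(u'))\overline{u_z}+O(|e|),
\end{equation}
with $A(u')$ small. The Calder\'on--Zygmund inequality bounds the local $W^{1,4}$ norm of $\zeta$ by a multiple of $\sup|\zeta|+|e|$. So $u'\circ\iota_b$ is close to $u|_S$ in $W^{1,4}$. On each neck $u'$ equals $u(\Pi u',t_\nu)$ by Theorem \ref{neck} (1). This proves the second assertion.

Let $\mathcal P$ be the derivative in $(u_S,\xi,e)$ of the first two equations, together with evaluation at the marked points. We claim that, at a point of $K$ near $\p$, regularity is equivalent to the surjectivity of $\mathcal P$. By Theorem \ref{neck} (1), the $\xi$-derivatives of $u(\xi,t)$ are exactly the solutions of the linearized equation on the neck.

Suppose that regularity holds. By extending prescribed boundary values over $S$, we reduce to a right hand side with no boundary component. Extend the prescribed form by zero to the whole curve and solve there. The solution gives a preimage under $\mathcal P$. Conversely, suppose that $\mathcal P$ is onto. Given a form on the whole curve, first solve on the necks by Theorem \ref{neck} (1). Then use $\mathcal P$ to solve on $S$, with the prescribed values at the marked points, and to remove the jump along $\partial S$. This proves the claim. Since surjectivity is an open condition, the last assertion follows.

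The objects $\phi_*\p$ in Lemma \ref{slice} (3) give a smooth family of solutions of the first two equations, with $t=\tau=e=0$. Along this family the evaluation map is constant and $d\lambda$ is onto. Hence the derivative of (\ref{system}) in $(b',u_S,\xi,e)$ is surjective at $\p$, even when the evaluation map is included.

The kernel of the derivative of (\ref{system}) in these variables consists of solutions of the linearized problem on $\Sigma$. Its dimension is
\begin{equation}\label{dimension}
\operatorname{ind}D_u+2(3g-3+\ell+k-m)+\operatorname{rank}_\R E-2k .
\end{equation}
Its elements are separated by the differentials of $b'$, of $e$, and of integrals $\int f(u)\vartheta$ supported in the interior of $S$. Choose $v$ among these functions so that $dv$ is an isomorphism on the kernel. The implicit function theorem gives the first assertion.
\end{proof}

We thus obtain a local chart with coordinates $(v,t)$.

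\begin{lem}\label{restrict}
Every smooth function on an open subset of $\Map(\CC)$, possibly with finite dimensional parameters, restricts to a $\Lambda$-smooth function on this chart.
\end{lem}

\begin{proof}
By Lemma \ref{local}, $b$, $u_S$, $\xi$ and $e$ are $\Lambda$-smooth. Fix a point of the chart. Enlarge $S$ by the whole necks for which $t_\nu\ne0$ at this point, and by the annuli $|z|\ge r$ and $|w|\ge r$ in the other necks. By Theorem \ref{neck} (3) and (4), the restriction of $u$ to the enlarged surface is $\Lambda$-smooth for a suitable trivialization. Since $r$ is arbitrarily small, Definition \ref{smooth} applies.
\end{proof}

\subsection{Completion of the proof}

Let $\p\in K$. The restriction of $D_u$ to sections vanishing at the marked points has finite dimensional cokernel. Smooth forms supported away from the nodes are dense in $L^4$. So a finite dimensional $\Gamma_\p$-invariant complex space of such forms maps onto this cokernel. We apply Lemma \ref{average} with the bundle $F$ of Theorem \ref{faithful}, and get obstruction data regular at $\p$. By Lemma \ref{local} and compactness, a finite sum of such data is regular on $K$. We add one more summand $F$, on which we put $\Phi=0$. This is our choice of $(E,\Phi)$.

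By Lemmas \ref{slice} and \ref{local}, each point of $K$ has a neighborhood in $U(E,\Phi)$ which is the quotient of a local chart by $\Gamma_\p$. Suppose that $h\in G$ sends a point of one chart to an object isomorphic to a point of another chart. By Lemma \ref{slice} (2) the isomorphism extends to a smooth function of $(h,b,u)$. So the new coordinates $(v',t')$, and the matrix relating the two frames of $E$, are smooth functions of $(h,b,u,e)$. By (F2), applied over the manifold of isomorphisms, $t'_\nu=a_\nu t_\nu$ at each node of the given point, with $a_\nu$ smooth and nowhere zero. All these functions are $\Lambda$-smooth by Lemma \ref{restrict}, and the same holds for the inverse map. This treats at once the coordinate changes, the actions of the groups $\Gamma_\p$, and the action of $G$.

The section $s$, the evaluation map and the map to the Deligne--Mumford space are $\Lambda$-smooth for the same reason. The proof of Lemma \ref{local} shows that the derivative of the evaluation map in $v$ is surjective at $\p$. Formula (\ref{dimension}) gives the dimension. The action of $\Gamma_\p$ is effective, since the component of $e$ in the last summand $F$ is unconstrained and $\Gamma_\p$ acts faithfully on $F_\p$.

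Each point of $K$ has a Hausdorff neighborhood, and distinct points of $K$ have disjoint neighborhoods by Lemma \ref{proper}. So some neighborhood of $K\times K$ contains no pair of distinct points which cannot be separated. By compactness it contains $U\times U$, where $U$ is an invariant neighborhood of $K$ covered by finitely many charts. Then $U$ is Hausdorff and second countable. We shrink it so that the evaluation map is a submersion. The points of $s^{-1}(0)$ are $J$-holomorphic maps with finite automorphism groups. This gives (3).

Finally, given $(E_1,\Phi_1)$ and $(E_2,\Phi_2)$, take their sum. By regularity of $(E_1,\Phi_1)$, every $e_2\in (E_2)_\p$ is a component of a solution of the linearized system. So the component $e_2$ of the Kuranishi map is transversal to $0$ near $K$, and its zero set is $U(E_1,\Phi_1)$. The same holds with $1$ and $2$ exchanged. The proof of Theorem \ref{main} is complete. \qed

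\section{Gluing and asymptotic expansion on a neck}\label{sec6}

In this section we prove Theorem \ref{neck}.

\subsection{Uniform estimates}

\begin{lem}\label{linear}
For $|t|\le1/10$ the operator $(\bV,\Pi):W_t\to L_t\oplus\Xi$ is invertible. It and its inverse are bounded uniformly in $t$.
\end{lem}

\begin{proof}
The Cauchy transform $T:L^4(D)\to W^{1,4}(D)$ is bounded. The Cauchy integral of the boundary values of $f\in W^{1,4}(D)$ is $f-T(f_{\bar z})$. Cutting off near the boundary circles, we see that $\Pi$ is uniformly bounded.

Pullback by $z$ is uniformly bounded from $W^{1,4}(D)$ to $W_t$, because enlarging a metric conformally decreases the $L^4$ norm of a one-form. On the half $|z|\ge|w|$ the metric is uniformly equivalent to $|dz|^2$. Restrict a form to this half, extend it by zero to $D$, apply $T$, subtract the value at $0$, and pull back. Do the same on the other half with $w$, and add. This is a uniformly bounded right inverse of $\bV$. By Laurent expansion, $\xi\mapsto\xi_+(z)+\xi_-(w)$ inverts $\Pi$ on the kernel of $\bV$. This map is uniformly bounded too.
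\end{proof}

Let $\kappa$ be a smooth function of $|z/w|$ which is $0$ for $|z|\ge2|w|$ and $1$ for $|w|\ge2|z|$. For $t\ne0$ and small $\sigma\in\C$ define a diffeomorphism
$$
\Psi_\sigma:Z_t\to Z_{te^\sigma},\qquad
\Psi_\sigma(z,w)=(e^{\kappa\sigma}z,\ e^{(1-\kappa)\sigma}w).
$$
The pullback of $V$ is a combination of $V$ and $\bV$. Its coefficients, and all their $\sigma$-derivatives, are bounded independently of $t$. Let $\cF_\sigma$ be the pullback of $\cF$.

The map $(\sigma,u)\mapsto(\cF_\sigma(u),\Pi u)$ has each derivative bounded on a fixed ball, uniformly in $t$. At $(0,0)$ its $u$-derivative is the operator of Lemma \ref{linear}. The implicit function theorem gives the small solution
$$
u=P_t(\sigma,f,\xi)\quad\text{of}\quad\cF_\sigma(u)=f,\quad\Pi u=\xi .
$$
Its domain, the ball in which it is unique, and the bounds on its derivatives are all independent of $t$. For $t=0$ the same holds without $\sigma$.

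Put $u(\xi,t)=P_t(0,0,\xi)$. If $u$ is any solution with $\sup|u|<\delta_0$, Lemma \ref{linear} gives $\|u\|\le C(\delta_0\|u\|+\|\xi\|)$. Choosing first $\delta_0$ and then $\delta$ small, we obtain (1). By uniqueness $u(\xi,te^\sigma)\circ\Psi_\sigma=P_t(\sigma,0,\xi)$, which proves (3).

\subsection{Approximate solutions of arbitrary order}

We now work on $D^2$, and put $t=zw$, $x=\log|z|^2$ and $y=\log|w|^2$. Thus $\tau=tx+ty$. In the rest of this section all smooth functions depend on $\xi$, and each of their derivatives is bounded uniformly for $\|\xi\|<\delta$. Borel's lemma holds for such functions with the usual proof.

A \emph{monomial} is a product of $z,w,tx,ty$ and their conjugates. Equivalently, it is an expression
\begin{equation}\label{monomial}
z^aw^b\bar z^c\bar w^dx^iy^j,\qquad i+j\le\min(a,b)+\min(c,d).
\end{equation}
Its \emph{degree} is $a+b+c+d$, and its \emph{order} is $\min(a+c,b+d)$. The order of a product is at least the sum of the orders. We call (\ref{monomial}) \emph{resonant} if $c=d$ and equality holds in the bound for $i+j$.

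\begin{lem}\label{resonance}
The image of $\bV$ on the span of the monomials with given $(a,b,c,d)$ is the span of the nonresonant ones. A product of monomials is nonresonant if one factor is nonresonant.
\end{lem}

\begin{proof}
$\bV$ acts on the polynomial factor in $x,y$ as $(c-d)+\partial_x-\partial_y$. On polynomials of degree at most $k$ this operator is invertible if $c\ne d$. If $c=d$, its image consists of the polynomials of degree less than $k$. This proves the first assertion.

If the inequality in (\ref{monomial}) is strict for one factor, it is strict for the product. If $c\ne d$ and $c+c'=d+d'$, then $\min(c+c',d+d')>\min(c,d)+\min(c',d')$. So in this case also it is strict for the product.
\end{proof}

\begin{defn}
Let $\cA$ consist of the functions, defined on $D^2$ for small $|t|$, with the following properties.
\begin{enumerate}
\item Near the origin the function is $H(z,w,tx,ty)$ with $H$ smooth.
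\item For each $r>0$, on the annulus $|z|\ge r$ it is a smooth function of small $(t,\tau)$ with values in $W^{1,4}$. The same holds on $|w|\ge r$.
\end{enumerate}
Let $\cA^N$ consist of the elements which, near the origin, are finite combinations of monomials of order $\ge N$ with coefficients as in (1), and whose representatives in (2) can be chosen to vanish to order $N$ at $t=\tau=0$. Define $\cB$ and $\cB^N$ in the same way, with $L^4$ in place of $W^{1,4}$.
\end{defn}

The two descriptions are compatible, since $w=t/z$ and $ty=\tau-tx$ on $|z|\ge r$. So elements can be patched by cutoff functions. The algebra $\cA$ is closed under composition with smooth maps. We have $\cA^N\cB^M\subset\cB^{N+M}$, and $V$ and $\bV$ map $\cA^N$ to $\cB^N$. A smooth function of $(z,w)$ which vanishes on both axes is a combination of $zw,z\bar w,\bar zw,\bar z\bar w$. So it lies in $\cA^1$.

A monomial of order $\ge N$ is bounded by $|t|^N$ times a power of $|\log|t||$. The operators $z\partial_z$, $w\partial_w$ and their conjugates preserve the description of $\cA^N$ near the origin. The constant function $1$ has norm $O(|t|^{-1/4})$ in $L_t$. Therefore:
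\begin{equation}\label{size}
\text{elements of $\cA^N$ and $\cB^N$ are $O(|t|^{N-1/2})$ in $W_t$ and $L_t$, respectively.}
\end{equation}
The same holds for all their derivatives in $\xi$ and $\sigma$, after pullback by $\Psi_\sigma$.

Taylor expansion of $H$ associates to each element a formal series of monomials. It is independent of the choice of $H$. Indeed, it gives the asymptotic expansion along every ray $(\epsilon z,\epsilon w)$, $\epsilon\to0$, and distinct monomials are linearly independent. The monomials of order $\ge N$ span an ideal in a Noetherian ring, so finitely many of them generate it. By Borel's lemma, every series of such monomials is the series of an element of $\cA^N$.

\begin{prop}\label{approx}
There are $u_N\in\cA$ for $N\ge1$, such that $u_{N+1}-u_N\in\cA^N$, $\cF(u_N)\in\cB^N$, and $\Pi u_N-\xi$ is a smooth function of $(t,\tau)$ vanishing to order $N$ at $0$.
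\end{prop}

\begin{proof}
For $f\in W_0$ with branches $f_\pm$, put $\tilde f=f_+(z)+f_-(w)-f(0)$. This lies in $\cA$ if $f_\pm$ are smooth near $0$. By interior elliptic regularity, applied also to the $\xi$-derivatives of the equation, this holds for $u(\xi,0)$. Let $u_1$ be its extension. Then $\cF(u_1)$ is smooth in $(z,w)$ near the origin and vanishes on both axes. Also $\Pi u_1=\xi$ at $t=0$. So $u_1$ has the required properties.

The linearization of $\cF$ at $u_1$ is
$$
\cD f=\bV f+A(u_1)\bV\bar f+(dA(u_1)f)\bV\bar u_1 .
$$
Suppose that $u_N$ is given. Since $u_N-u_1\in\cA^1$, Taylor's formula gives
\begin{equation}\label{newton}
\cF(u_N+f)\equiv\cF(u_N)+\cD f\mod\cB^{N+1}\qquad(f\in\cA^N).
\end{equation}
We find the correction $f$ in three steps.

\smallskip\noindent(Step 1) \emph{We remove the formal series at the node.}
Every term of $\cF(u_N)$ contains a factor in the image of $\bV$. By Lemma \ref{resonance} its series has no resonant monomial. Put $A_0=A(u_1(0))$, which is small. On formal series,
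$$
\cD f=\bV(f+A_0\bar f)+\cD'f,
$$
where $\cD'$ raises the degree, does not lower the order, and produces only nonresonant monomials. The map $f\mapsto f+A_0\bar f$ is invertible, and preserves degree and order. By Lemma \ref{resonance} we can solve $\cD f=-\cF(u_N)$ degree by degree, using monomials of order $\ge N$. Realize the solution by $f_1\in\cA^N$. Then $\eta=\cF(u_N)+\cD f_1\in\cB^N$ has zero series.

\smallskip\noindent(Step 2) \emph{We reduce the error to the two branches.}
Near the origin write $\eta=\sum_\mu\mu H_\mu$, a finite sum over monomials of order $\ge N$. We can assume that each $H_\mu$ is flat at the origin. To see this, let $H_{\mu,k}$ be the part of its Taylor series for which $\mu H_{\mu,k}$ has degree $k$. Then $\sum_\mu\mu H_{\mu,k}=0$ on $D^2$ for each $k$. Form the Borel sums $\sum_k\chi_kH_{\mu,k}$ with cutoff functions $\chi_k$ independent of $\mu$. Subtracting them from the $H_\mu$ does not change $\eta$.

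Modulo $\cA^1$, the function $H_\mu$ is the sum of the flat functions $H_\mu(z,0,0,0)$ and $H_\mu(0,w,0,0)$. For $\mu$ as in (\ref{monomial}) we have
$$
\mu=t^b\bar t^{\,d}z^{a-b}\bar z^{c-d}x^i(\log|t|^2-x)^j,\qquad j\le b+d,\quad N\le b+d .
$$
A flat function of $z$ remains smooth and flat after multiplication by $z^{-1}$, $\bar z^{-1}$ or $x$. So $\mu H_\mu(z,0,0,0)$ is a homogeneous polynomial of degree $b+d$ in $t,\bar t,\tau,\bar\tau$, whose coefficients are flat functions of $z$. The same argument applies to $w$. Away from the origin we use Taylor expansion in $(t,\tau)$. Patching, we obtain
$$
\eta\equiv\sum_{m}m(t,\tau)\bigl(\eta_m^+(z)+\eta_m^-(w)\bigr)\mod\cB^{N+1}.
$$
Here $m$ runs over a basis of the real homogeneous polynomials of degree $N$ on $\C^2$. The $\eta_m^\pm\in L^4(D)$ are smooth near $0$ and flat at $0$, so they define $\eta_m\in L_0$. Similarly $\Pi(u_N+f_1)-\xi=\sum_m m(t,\tau)\xi_m$ with $\xi_m\in\Xi$, up to terms of order $N+1$.

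\smallskip\noindent(Step 3) \emph{We solve on the nodal neck.}
By Theorem \ref{neck} (1) there is $f_m\in W_0$ with $\cD f_m=-\eta_m$ and $\Pi f_m=-\xi_m$. Its branches are smooth near $0$, since $\eta_m^+/\bar z$ and $\eta_m^-/\bar w$ are. Then $\cD\tilde f_m+\eta_m^++\eta_m^-$ is smooth in $(z,w)$ near the origin and vanishes on both axes. So it lies in $\cB^1$. The function $m(t,\tau)$ is real and is constant on each $Z_t$, so it commutes with $\cD$ and $\Pi$. By (\ref{newton}),
$$
u_{N+1}=u_N+f_1+\sum_m m(t,\tau)\tilde f_m
$$
has the required properties.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{neck}}

We have $\|u_1\|_{W_t}\le C\|\xi\|$, and $\|u_N-u_1\|_{W_t}\to0$ as $t\to0$ by (\ref{size}). So, with $\delta$ independent of $N$, the map $u_N$ lies in the ball of uniqueness when $t$ is small. Hence
$$
\bigl(u_N-u(\xi,te^\sigma)\bigr)\circ\Psi_\sigma
=P_t\bigl(\sigma,\cF(u_N)\circ\Psi_\sigma,\Pi u_N\bigr)-P_t(\sigma,0,\xi),
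$$
where $u_N$ is restricted to $Z_{te^\sigma}$. By Proposition \ref{approx}, (\ref{size}) and the uniform bounds on $P_t$, this difference is $O(|t|^{N-1/2})$ with all its derivatives in $(\xi,\sigma)$. The case $N=1$, together with (3), proves (2).

Fix $r$. On the annuli of (4), $u_N$ is a smooth function $H_{r,N}(\xi,t,\tau)$. We choose these functions so that $H_{r,N+1}-H_{r,N}$ vanishes to order $N$ at $t=\tau=0$. By Borel's lemma there is a smooth $H_{r,\infty}$ such that $H_{r,\infty}-H_{r,N}$ vanishes to order $N$, for every $N$.

For small $t$ the map $\Psi_\sigma$ preserves the coordinates of the annuli. So $u(\xi,t)-H_{r,\infty}(\xi,t,\tau(t))$, and all its derivatives in $\xi$ and $\log t$, are $O(|t|^N)$ for every $N$. This remainder is therefore a smooth function of $(\xi,t)$, flat at $t=0$. Adding it to $H_{r,\infty}$ gives $H_r$. This proves (4). \qed

\section{The Nijenhuis tensor and the logarithmic term}\label{sec7}

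In this section we prove Theorem \ref{sharp}. If $J$ is integrable we use holomorphic coordinates on $X$. Then $A=0$ and $u(\xi,t)=\xi_+(z)+\xi_-(w)$. So $H_r$ can be taken independent of $\tau$, and $\tau$ disappears from Section \ref{sec5}. This proves (1).

For (2) and (3) we measure the gap between the two branches. Let $\varphi=(\varphi_+,\varphi_-)$ be small boundary values on the two circles. The proof of Theorem \ref{neck} (1), applied to a disc, gives unique small $J$-holomorphic discs $u^\varphi_\pm$ with the same nonnegative Fourier modes as $\varphi_\pm$. We take the necks so small that this applies to the boundary values of $\p$. The function
$$
\operatorname{gap}(\varphi)=u_-^\varphi(0)-u_+^\varphi(0)
$$
is smooth, and $\operatorname{gap}(H(\xi,0,0))=0$ for all $\xi$. Let $\xi_0$ be the value of $\xi_\nu$ at $\p$. The corresponding solution sends the node to $0\in\C^n$.

\begin{prop}\label{gap}
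At $(\xi_0,0,0)$, the derivative of $\operatorname{gap}\circ H$ in the variable $\tau$ is
$\dot\tau\mapsto\frac14N_\nu\,\overline{\dot\tau}$.
\end{prop}

\begin{proof}
We may compute with $u_2$. Near the origin write $u_2=\mathsf H(z,w,tx,ty)$. Let $\mathsf H_3$ and $\mathsf H_4$ be the real linear derivatives of $\mathsf H$ in its last two variables. On the $z$-branch $ty=\tau-tx$, and on the $w$-branch $tx=\tau-ty$. So near $0$ the $\tau$-derivatives of $u_2$ on the two branches are
$$
\zeta_+(z)=\mathsf H_4(z,0,0,0)\dot\tau,\qquad
\zeta_-(w)=\mathsf H_3(0,w,0,0)\dot\tau .
$$
They extend smoothly over $0$. They solve the linearized equation on the two discs, because $\cF(u_2)\in\cB^2$. The derivative of the gap is therefore
$\zeta_-(0)-\zeta_+(0)=(\mathsf H_3-\mathsf H_4)(0)\dot\tau$.

The series of $u_2$ begins with $az+bw$. The part of degree two in the series of $\cF(u_2)$ vanishes, so
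$$
\bV(u_2)_{\deg 2}+dA(0)(az+bw)\,(\bar a\bar z-\bar b\bar w)=0 .
$$
Write $dA(0)v=A'(v)+A''(\bar v)$, with $A'$ and $A''$ complex linear. Collecting the terms in $t$ and $\bar t$ gives
$$
(\mathsf H_3-\mathsf H_4)(0)\,t=\bigl(A''(\bar a)\bar b-A''(\bar b)\bar a\bigr)\bar t .
$$
The components of $\theta=du+A(u)d\bar u$ span the $(1,0)$-forms of $J$. The coefficient of $\bar t$ above is $(d\theta)^{0,2}(a,b)$. With $a^{0,1}=(a+iJa)/2$, it equals
$-\theta([a^{0,1},b^{0,1}])=\frac14N_J(a,b)$.
\end{proof}

Since $t=o(|\tau(t)|)$, the proposition gives
$$
\operatorname{gap}\bigl(u(\xi,t)|_{\partial Z_t}\bigr)
=\bigl(\tfrac14N_\nu+o(1)\bigr)\,\bar t\log|t|^2
\qquad\text{as }(\xi,t)\to(\xi_0,0).
$$
The gap is zero when $t=0$. Let $S_0$ be the union of the annuli $1/2\le|z|\le2$ and $1/2\le|w|\le2$, on which the perturbation vanishes. By the elliptic estimate for (\ref{difference}), the gaps of two solutions near $\p$ differ by at most a constant times their uniform distance on $S_0$. This proves the inequality in (2). If $t_\nu$ were a $C^1$ submersion, there would be a $C^1$ arc through $\p$ parametrized by $t_\nu\in\R$. The inequality shows that the universal map is not Lipschitz along this arc. This proves (2).

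For (3), consider the map $(v,t,\tau)\mapsto(b,e,u_S)$ on the manifold of Lemma \ref{local}. A vector in the kernel of its derivative at $\p$ has $\dot t=0$ and $\dot v=0$, since $t$ and $v$ are functions of $(b,e,u_S)$. The derivative of each gap also vanishes on it. So $\dot\tau=0$ by Proposition \ref{gap}. The derivative is thus injective, and it remains injective when $u_S$ is replaced by its values at suitable points $q_1,\dots,q_l$. An immersion has a local smooth left inverse. Hence $v$, $t$ and $\tau$ are smooth functions of $b$, $e$ and these values. Conversely $b$, $e$ and these values are $\Lambda$-smooth. The proof of Theorem \ref{sharp}, and with it that of Theorem \ref{thm12}, is complete. \qed

\end{document}
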